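\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{problem}[proposition]{Problem}
\DeclareMathOperator{\gn}{gn}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ZY}{ZY}
\DeclareMathOperator{\DFZ}{DFZ}
\DeclareMathOperator{\cl}{cl}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Undirected Guessing Games and non-Shannon Inequalities\\ without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The guessing number of an undirected graph lies between the fractional clique cover bound and the Shannon bound. Baber, Christofides, Dang, Riis and Vaughan proved that neither bound is always sharp. For the Shannon bound their proof consists of linear programming certificates which are too large to print or to check by hand.

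We give short proofs of both results, with no computation. The main step shows that, in a suitable undirected graph, every optimal point of the Shannon linear program contains an approximate copy of a prescribed matroid. Applying the Zhang--Yeung inequality once to the V\'amos matroid then finishes the proof.

With a different matroid, the same construction shows that even all information inequalities in four variables do not determine the guessing numbers of undirected graphs.
\end{abstract}

\section{Introduction}

Three players are each dealt a random bit, which only the other two can see, and all three must name their own bit at the same moment. Blind guessing wins one time in eight. If they all assume that the sum of the bits is even, they win half the time. Riis \cite{Riis} introduced such games, with a graph deciding who sees whom, as a model of network coding. The advantage of the best strategy over blind guessing is recorded by the guessing number of the graph.

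For undirected graphs there is a general lower bound, which comes from fractional clique covers, and a general upper bound, which comes from Shannon's inequalities. Baber, Christofides, Dang, Riis and Vaughan \cite{BCDRV} showed that each of them can differ from the guessing number. For the lower bound their argument can be checked by hand, and Cameron, Dang and Riis \cite{CDR} gave further examples. For the upper bound they searched about twelve million graphs, found a graph $R^-$ on ten vertices, and solved linear programs in $2^{10}$ variables. G\"urp{\i}nar \cite{Gur} later improved their estimate for $R^-$, also by computer. We know of no earlier proof for undirected graphs that a reader can check unaided.

For directed graphs there is a natural route. Dougherty, Freiling and Zeger \cite{DFZ07} built a network from the V\'amos matroid, which satisfies Shannon's inequalities but violates that of Zhang and Yeung \cite{ZY}, and Riis \cite{Riis2} turned it into a guessing game. Sun and Jafar \cite{SJ} gave a small example in index coding, and general encodings of matroids appear in \cite{ESG,BKL2}. These constructions let one player see another without being seen in return.

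In this paper we make the V\'amos argument work for undirected graphs. We take many copies of a matroid and show, by averaging a triangle inequality, that one of the copies is forced approximately. Apart from elementary facts about entropy and matroids, the only outside input is the Zhang--Yeung inequality, which \cite{BCDRV} also uses. Our graphs are much larger than those of \cite{BCDRV}. We reprove the two main results of that paper, but not the numerical values computed there for particular small graphs.

Section \ref{Sec:Def} fixes notation, and Section \ref{Sec:Bounds} describes the two bounds. In Section \ref{Sec:Graphs} we construct our graphs. Both main results are proved in Section \ref{Sec:Main}. Section \ref{Sec:Four}, on which they do not depend, treats the stronger upper bounds considered in \cite{BCDRV}. Section \ref{Sec:Open} lists two questions.

\section{Definitions}\label{Sec:Def}

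All graphs are finite, simple and undirected. We write $V$ for the vertex set of $G$ and $\Gamma(v)$ for the neighbourhood of $v$. A \emph{non-neighbour} of $v$ is a vertex outside $\Gamma(v)\cup\{v\}$. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

In the \emph{guessing game} $(G,s)$ each vertex $v$ receives a value $a_v$ from an alphabet of size $s\geq2$. A \emph{strategy} specifies a guess for each $a_v$ as a function of the values on $\Gamma(v)$. An assignment is \emph{winning} if all guesses are correct. The \emph{guessing number} $\gn(G,s)$ is the base $s$ logarithm of the largest number of winning assignments of a strategy. The \emph{asymptotic guessing number} is $\gn(G)=\lim_{s\to\infty}\gn(G,s)$; see \cite{CM}.

A \emph{rank function} on a finite set $E$ is a monotone submodular function $f$ on its subsets with $0\leq f(S)\leq|S|$. The quantity $f(S\mid T)=f(S\cup T)-f(T)$ is increasing in $S$ and decreasing in $T$, and it satisfies the \emph{triangle inequality}
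\[
f(S\mid T)\leq f(S\mid W)+f(W\mid T).
\]
The \emph{truncations} $\min(f,c)$, for integers $c\geq0$, and the \emph{dual}
\[
f^*(S)=|S|+f(E\setminus S)-f(E)
\]
are again rank functions, and $f^{**}=f$. A \emph{matroid} is a finite set with an integer-valued rank function. Independent sets, bases, flats, the closure $\cl$ and direct sums have their usual meanings \cite{Oxley}.

\section{Bounds using clique covers and entropy}\label{Sec:Bounds}

The \emph{fractional clique cover number} $\kappa_f(G)$ is the least total weight of a non-negative weighting of the cliques of $G$ that covers each vertex with weight at least $1$. Christofides and Markstr\"om \cite{CM} proved that $\gn(G)\geq|V|-\kappa_f(G)$ and proposed the following.

\begin{conjecture}\label{Conj:Lower}
Every undirected graph satisfies $\gn(G)=|V|-\kappa_f(G)$.
\end{conjecture}

Call a rank function $h$ on $V$ \emph{feasible} if $h(v\mid\Gamma(v))=0$ for all $v$. The \emph{Shannon bound} $\Sh(G)$ is the maximum of $h(V)$ over feasible $h$, and a feasible $h$ attaining it is \emph{optimal}. Take a best strategy for $(G,s)$ and a uniformly random winning assignment, and let $h(S)$ be the base $s$ entropy of the values on $S$. This $h$ is feasible and $h(V)=\gn(G,s)$, so $\gn(G)\leq\Sh(G)$. The second conjecture was formulated, and then refuted, in \cite{BCDRV}.

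\begin{conjecture}\label{Conj:Upper}
Every undirected graph satisfies $\gn(G)=\Sh(G)$.
\end{conjecture}

Zhang and Yeung \cite{ZY} proved that every entropy function also satisfies
\begin{multline}\label{Eq:ZY}
3h(AB)+3h(AC)+3h(BC)+h(AD)+h(BD)\\
\geq 2h(A)+2h(B)+h(C)+h(CD)+4h(ABC)+h(ABD)
\end{multline}
for all sets $A,B,C,D$, where juxtaposition denotes union. Let $\ZY(G)$ be the maximum of $h(V)$ over the feasible $h$ satisfying every instance of \eqref{Eq:ZY}. The maximum is attained by compactness, and $\gn(G)\leq\ZY(G)\leq\Sh(G)$.

We will mostly work with $\rho=h^*$. This is the familiar passage from guessing games to index coding \cite{AK,BKL1}. For $v\notin S$ we have $\rho(v\mid S)=1-h(v\mid V\setminus(S+v))$. Hence $h$ is feasible if and only if
\begin{equation}\label{Eq:Dual}
\rho(v\mid S)=1\quad\text{whenever $S$ is a set of non-neighbours of $v$.}
\end{equation}
Since $h(V)=|V|-\rho(V)$, maximising $h(V)$ amounts to minimising $\rho(V)$.

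\section{Building graphs from matroids}\label{Sec:Graphs}

Let $N$ be a matroid with rank function $r_N$ and rank at least $k\geq1$. The vertices of the graph $G(N,k)$ are the pairs $(x,F)$, where $F$ is a flat of rank $k-1$ and $x$ is an element outside $F$. Two distinct vertices $(x,F)$ and $(x',F')$ are adjacent \emph{unless} $x\in F'$ and $x'\in F$. When $N$ is a $k$-dimensional vector space this is essentially the complement of a graph of Peeters \cite{Peeters}. When $N$ is free it is the complement of a universal graph for local colourings \cite{EFHKRS}.

For subsets $P,Q$ of $N$ put
\[
[P,Q]=\{(x,F)\in V: x\in P,\ F\supseteq Q\}.
\]
We say that the pair $(P,Q)$ is \emph{full} if $r_N(P)+r_N(Q)=r_N(P\cup Q)=k$.

\begin{lemma}\label{Lem:Full}
We have $\Sh(G(N,k))=|V|-k$. If $h$ is optimal, $\rho=h^*$, and $(P,Q)$ is full, then
\[
\rho([P,Q])=r_N(P)\qquad\text{and}\qquad\rho([Q,P]\mid[P,Q])=r_N(Q).
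\]
\end{lemma}

\begin{proof}
The non-neighbours of $(x,F)$ have their first coordinates in $F$. So the rank function
\begin{equation}\label{Eq:Rho0}
\rho_0(S)=\min\bigl(k,\ r_N(\{x:(x,F)\in S\text{ for some }F\})\bigr)
\end{equation}
satisfies \eqref{Eq:Dual}, and $\rho_0(V)\leq k$.

Now let $\rho$ be any rank function satisfying \eqref{Eq:Dual}, and let $(P,Q)$ be full. (Splitting an independent $k$-set gives such a pair.) A basis of $P$ and a basis of $Q$ together form an independent $k$-set $J$. The $k$ vertices $(x,\cl(J-x))$, $x\in J$, are pairwise non-adjacent. Of these, $r_N(P)$ lie in $[P,Q]$ and $r_N(Q)$ lie in $[Q,P]$. Moreover, each vertex of $[P,Q]$ is a non-neighbour of each vertex of $[Q,P]$. Adding the $k$ vertices one at a time and using \eqref{Eq:Dual}, we get
\[
\rho([P,Q])\geq r_N(P),\qquad \rho([Q,P]\mid[P,Q])\geq r_N(Q).
\]
The left sides sum to at most $\rho(V)$ and the right sides sum to $k$. So the minimum of $\rho(V)$ is $k$, and when it is attained both inequalities are equalities.
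\end{proof}

Lemma \ref{Lem:Full} gives the ranks of certain sets, but we also need lower bounds on the ranks of their unions. Let $M_1$ and $M_2$ be matroids of rank $2d\geq 2$, with rank functions $r_1$ and $r_2$. A \emph{cut} is a quadruple $(P,P',Q,Q')$ of $d$-sets such that $P\cup P'$ is a basis of $M_1$ and $Q\cup Q'$ is a basis of $M_2$. Let $N$ be the direct sum of $t$ copies of $M_1\oplus M_2$, which we call \emph{blocks}, and put
\[
G_t=G\bigl(N,(4t-2)d\bigr).
\]

\begin{lemma}\label{Lem:Rotate}
Let $\delta>0$ and $t\geq qd/\delta$, where $q$ is the number of cuts. Let $h$ be optimal for $G_t$ and let $\rho=h^*$. Then there are a number $\lambda$ and sets of vertices $\pr PQ$, for $P\subseteq M_1$ and $Q\subseteq M_2$, such that:
\begin{enumerate}[(i)]
\item $\pr PQ\cap\pr{P'}{Q'}=\pr{P\cap P'}{Q\cup Q'}$, and $\pr PQ\subseteq\pr{P'}{Q'}$ if $P\subseteq P'$ and $Q'\subseteq\cl(Q)$;
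\item $\rho(\pr PQ)=\lambda+r_1(P)$ if $r_1(P)+r_2(Q)=2d$;
\item $\rho(\pr{P'}{Q'}\mid\pr PQ)\geq d-\delta$ for every cut $(P,P',Q,Q')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each block $i$ choose a cut $(P_i,P_i',Q_i,Q_i')$, uniformly and independently at random. The $4t$ chosen sets partition a basis of $N$. Place them around a circle in the order
\[
Q_1',P_1,\ Q_2',P_2,\ \ldots,\ Q_t',P_t,\quad P_1',Q_1,\ P_2',Q_2,\ \ldots,\ P_t',Q_t,
\]
and call them $Z_0,\ldots,Z_{4t-1}$, with indices modulo $4t$. Write $Z_{a..b}=Z_a\cup\dots\cup Z_b$. Removing the opposite sets $Z_j$ and $Z_{j+2t}$ leaves two arcs, which form a full pair. Let
\[
W_j=[Z_{j+1..j+2t-1},\ Z_{j+2t+1..j+4t-1}].
\]
By Lemma \ref{Lem:Full}, $\rho(W_j)=(2t-1)d$. Both $W_j$ and $W_{j+1}$ lie in $[Z_{j+1..j+2t},\ Z_{j+2t+2..j+4t-1}]$, on which $\rho$ equals $2td$. So the \emph{deficit} $e_j=d-\rho(W_{j+1}\mid W_j)$ is non-negative. Half a turn exchanges the two arcs, so Lemma \ref{Lem:Full} and the triangle inequality give
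\[
(2t-1)d=\rho(W_{2t}\mid W_0)\leq\sum_{j=0}^{2t-1}(d-e_j).
\]
Thus $e_0+\dots+e_{2t-1}\leq d$ for every choice of cuts. Hence there is a block $i$ for which the expectation of $e_{2i-2}$ is at most $d/t$. Fix the cuts of the other blocks so that the conditional expectation is still at most $d/t$. Then $e_{2i-2}\leq qd/t\leq\delta$ for \emph{every} cut of block $i$.

The arcs $\Lambda=Z_{2i..2i+2t-3}$ and $\Lambda'=Z_{2i+2t..2i+4t-3}$ partition a basis of the sum of the other blocks, and they are now fixed. Identify $M_1\oplus M_2$ with block $i$ and define
\[
\pr PQ=[\Lambda\cup P,\ \Lambda'\cup Q],\qquad\lambda=|\Lambda|.
\]
Then (i) is immediate from the definition, and (ii) is a case of Lemma \ref{Lem:Full}. If block $i$ is given the cut $(P,P',Q,Q')$, then $W_{2i-2}=\pr PQ$ and $W_{2i-1}=\pr{P'}{Q'}$. This proves (iii).
\end{proof}

We now choose $M_1$ and $M_2$ so as to encode a given matroid. For a family of sets $(X_x)$ we write $X_T=\bigcup_{x\in T}X_x$.

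\begin{lemma}\label{Lem:Embed}
Let $m$ be the rank function of a matroid of rank $d\geq1$ on a set $E$ of size $2d$, and let $\varepsilon>0$. There is an undirected graph $G$ with the following property. For every optimal $h$ there are pairwise disjoint sets of vertices $X_0$ and $X_x$ $(x\in E)$, and numbers $c_x$, such that
\[
\Bigl|\,h(X_T\mid X_0)-m(T)-\sum_{x\in T}c_x\Bigr|\leq\varepsilon\qquad\text{for all }T\subseteq E.
\]
\end{lemma}

\begin{proof}
Let $r=m^*$, so that $r(E)=d$, and let $U$ be a set of $d$ new elements. Define $M_1$ and $M_2$, each on its own copy of $E\cup U$, by
\[
r_1(S)=r(S\cap E)+|S\cap U|,\qquad r_2=\bigl(\min(r_1,d)\bigr)^*.
\]
Both have rank $2d$. The formula for the dual shows that $E$ is a basis of $M_2$ and that
\begin{equation}\label{Eq:r2}
r_2(U\cup(E\setminus S))=2d-|S|+r(S)\qquad\text{for }S\subseteq E.
\end{equation}
Apply Lemma \ref{Lem:Rotate} with $\delta=\varepsilon/(d+1)$, take $G=G_t$, and put
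\[
Y_0=\pr UU,\qquad Y_x=\pr{\{x\}}{E-x}\quad(x\in E),\qquad O=\pr\emptyset E.
\]
By (i), $O$ is contained in every set $\pr PQ$, and by (ii), $\rho(O)=\lambda$. We claim that
\begin{equation}\label{Eq:Claim}
r(S)-\varepsilon\leq\rho(Y_S\mid Y_0)\leq r(S)\qquad\text{for all }S\subseteq E.
\end{equation}

\emph{The upper bound.} Choose $U'\subseteq U$ of size $|S|-r(S)$, which is at most $|E|-r(E)=d$. Let $W=\pr{S\cup U'}{E\setminus S}$. By (i), $Y_S\subseteq W$ and $W\cap Y_0=\pr{U'}{U\cup(E\setminus S)}$. Property (ii) applies to $W$ and, by \eqref{Eq:r2}, to $W\cap Y_0$. So
\[
\rho(Y_S\mid Y_0)\leq\rho(W\mid W\cap Y_0)=(\lambda+|S|)-(\lambda+|U'|)=r(S).
\]

\emph{The lower bound.} Let $J\subseteq E$ be a basis for $r$, and fix $u\in U$ and $z\in E\setminus J$. For $x\in J$ consider the cut
\[
P=J-x+u,\qquad P'=U-u+x,\qquad Q'=J-x+z,\qquad Q=E\setminus Q'.
\]
By (i), $O\cup Y_{J-x}\subseteq\pr PQ$ and $Y_x\subseteq\pr{P'}{Q'}$. By (ii), $\rho(\pr{P'}{Q'}\mid Y_x)=d-1$. So (iii) and the triangle inequality give
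\[
\rho(Y_x\mid O\cup Y_{J-x})\geq\rho(Y_x\mid\pr PQ)\geq1-\delta.
\]
Adding the sets $Y_x$ to $O$ one at a time, we obtain $\rho(Y_J)\geq\lambda+d-d\delta$. The set $W'=\pr J{E\setminus J}$ contains $Y_J$ and has $\rho(W')=\lambda+d$, so $\rho(W'\mid Y_J)\leq d\delta$. By \eqref{Eq:r2}, $(U,J,U,E\setminus J)$ is also a cut, so $\rho(W'\mid Y_0)\geq d-\delta$. Therefore
\[
\rho(Y_J\mid Y_0)\geq\rho(W'\mid Y_0)-\rho(W'\mid Y_J)\geq d-\varepsilon.
\]
Given any $S$, choose $J$ with $|J\cap S|=r(S)$. Using the upper bound for $J\setminus S$, we find
\[
\rho(Y_S\mid Y_0)\geq\rho(Y_J\mid Y_0)-\rho(Y_{J\setminus S}\mid Y_0)\geq d-\varepsilon-|J\setminus S|=r(S)-\varepsilon.
\]
This proves \eqref{Eq:Claim}.

\emph{Returning to $h$.} For $x\neq y$ we have $Y_x\cap Y_y=O\subseteq Y_0$. So the sets $X_x=Y_x\setminus Y_0$ and $X_0=V\setminus(Y_0\cup Y_E)$ are pairwise disjoint, and the complement of $X_0\cup X_T$ is $Y_0\cup Y_{E\setminus T}$. Since $h=\rho^*$ and $m=r^*$,
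\begin{align*}
h(X_T\mid X_0)&=|X_T|+\rho(Y_{E\setminus T}\mid Y_0)-\rho(Y_E\mid Y_0),\\
m(T)&=|T|+r(E\setminus T)-r(E).
\end{align*}
By \eqref{Eq:Claim}, the lemma holds with $c_x=|X_x|-1$.
\end{proof}

\section{Main results}\label{Sec:Main}

We can now refute both conjectures. The two theorems below were first proved in \cite{BCDRV}.

\begin{theorem}\label{Thm:Upper}
There is an undirected graph $G$ with $\gn(G)\leq\ZY(G)<\Sh(G)$. In particular, Conjecture \ref{Conj:Upper} is false.
\end{theorem}

\begin{proof}
Let $E$ be the union of four disjoint pairs $A,B,C,D$. The V\'amos matroid on $E$ has $m(S)=\min(|S|,4)$, except that the five sets $AB$, $AC$, $AD$, $BC$, $BD$ have rank $3$. It is a matroid because any two of these five sets share at most two elements. For $m$, the left side of \eqref{Eq:ZY} is $33$ and the right side is $34$.

Take the graph $G$ of Lemma \ref{Lem:Embed} with $\varepsilon=1/23$, and let $h$ be optimal. Consider \eqref{Eq:ZY} for the four sets $X_0\cup X_A$, $X_0\cup X_B$, $X_0\cup X_C$, $X_0\cup X_D$. The coefficients on each side sum to $11$, so $h(X_0)$ cancels. Each of the letters $A,B,C,D$ has the same total coefficient on both sides, so the numbers $c_x$ cancel. Hence the left side minus the right side is at most $-1+22\varepsilon<0$. No optimal $h$ satisfies all instances of \eqref{Eq:ZY}, and so $\ZY(G)<\Sh(G)$.
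\end{proof}

The other conjecture needs no new idea. The graph below is Nagy's Ramsey graph \cite{Nagy}, and the strategy is an instance of the rank method of Haemers \cite{Haemers}. That method is used in a similar way in \cite{LS,BKL1,CDR}.

\begin{theorem}\label{Thm:Lower}
There is an undirected graph $G$ with $\gn(G)>|V|-\kappa_f(G)$. That is, Conjecture \ref{Conj:Lower} is false.
\end{theorem}

\begin{proof}
The vertices are the $120$ triples from a set of $10$ points, and two triples are adjacent if they share exactly one point. At most four members of a clique contain any given point, and all members meet any fixed member. So a clique has at most $1+3\cdot3=10$ vertices. Hence $\kappa_f(G)\geq120/10$ and $|V|-\kappa_f(G)\leq108$.

Use the alphabet $\mathbb F_2^{\,j}$, of size $s=2^j$. The ten equations $\sum_{T\ni p}a_T=0$, one for each point $p$, have at least $s^{110}$ common solutions. Adding the three equations with $p\in T$ gives $a_T=\sum_{T'\in\Gamma(T)}a_{T'}$. So if all players guess the sum of the values they see, every solution is a winning assignment. This holds for all $j$, and thus $\gn(G)\geq110$.
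\end{proof}

\section{Going beyond the Zhang--Yeung bound}\label{Sec:Four}

The computations in \cite{BCDRV} also show that $\ZY(G)$ can exceed $\gn(G)$. They use the bound $\DFZ(G)$ obtained by imposing the $214$ four-variable inequalities of \cite{DFZ11}. By changing the matroid in Lemma \ref{Lem:Embed} we get a stronger statement, at the cost of quoting a few more results.

\begin{theorem}\label{Thm:Four}
There is an undirected graph $G$ with $\gn(G)<\Sh(G)$ for which some optimal $h$ satisfies every instance of every valid linear information inequality in four variables. In particular, $\gn(G)<\DFZ(G)=\ZY(G)$.
\end{theorem}

A set function is \emph{almost entropic} if it is a limit of entropy functions. An inequality $\sum_T\alpha_Tf(T)\geq0$ is \emph{valid} if it holds for all entropy functions, and \emph{balanced} if $\sum_{T\ni x}\alpha_T=0$ for each $x$. A matroid with rank function $f$ is \emph{Ingleton} if all sets $A,B,C,D$ satisfy
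\begin{multline}\label{Eq:Ing}
f(AB)+f(AC)+f(AD)+f(BC)+f(BD)\\ \geq f(A)+f(B)+f(CD)+f(ABC)+f(ABD).
\end{multline}
We use the following known facts.
\begin{enumerate}[(a)]
\item A rank function that is not almost entropic violates a valid balanced inequality. Indeed, the almost entropic functions form a closed convex cone \cite{Yeung}, and every valid inequality is a valid balanced one plus a non-negative combination of terms $f(x\mid E-x)$ \cite{Chan}.
\item If $f$ is almost entropic and $A,B,C$ are sets, then $f$ has an almost entropic extension by an element $o$ with $f(o\mid AB)=0$ and $f(S\mid o)=f(S\mid C)$ for $S=A,B,AB$. This is the Ahlswede--K\"orner lemma, as stated in \cite[Section 3.2]{BBFP}.
\item Duals of Ingleton matroids are Ingleton. A sparse paving matroid of rank $4$ is Ingleton if no pair of elements lies in three circuit-hyperplanes. See \cite[Section 1 and Corollary 3.2]{NP}.
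\item Any four sets in an Ingleton matroid satisfy every valid inequality in four variables \cite{HRSV}.
\end{enumerate}

\begin{lemma}\label{Lem:Trunc}
Every truncation of an Ingleton matroid is Ingleton.
\end{lemma}

\begin{proof}
Let $f$ be the truncation at $c$. If no term on the left of \eqref{Eq:Ing} has been lowered, the inequality persists. Otherwise, by symmetry, $f(AB)=c$ or $f(AC)=c$. In the first case $f(ABC)=f(ABD)=f(ABCD)=c$, and submodularity shows that the other four terms on the left sum to at least
\[
f(A)+f(B)+f(ACD)+f(BCD)\geq f(A)+f(B)+f(CD)+c.
\]
In the second case, add the relations $f(AC)=f(ABC)$, $f(AB)+f(AD)\geq f(A)+f(ABD)$ and $f(BC)+f(BD)\geq f(B)+f(CD)$.
\end{proof}

The next example is not new. It is the dual of the tic-tac-toe matroid, and the proof is the entropy version of the Ingleton--Main argument about three pairwise coplanar lines.

\begin{lemma}\label{Lem:TTT}
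There is an Ingleton matroid of rank $4$ on nine elements that is not almost entropic.
\end{lemma}

\begin{proof}
Take a $3\times3$ array with rows $(a_i,b_i,c_i)$. Let $f(S)=\min(|S|,4)$, except that the eight $2\times2$ subarrays other than $\{a_2,c_2,a_3,c_3\}$ have rank $3$. This is a sparse paving matroid, and it is Ingleton by (c). Suppose that it is almost entropic.

Apply (b) to the three pairs $\{a_i,b_i\}$. The new element has $f(o)=3-2=1$, and $f(a_ib_io)=2$ for $i=1,2$. Submodularity then gives $f(a_3b_3o)\leq3+3-4=2$. So $f(o\mid a_ib_i)=0$ for all $i$. In the same way, add $o'$ with $f(o')=1$ and $f(o'\mid b_ic_i)=0$ for all $i$.

Since $f(a_1\mid o)\geq f(a_1\mid a_2b_2)=1$, we have $f(b_1\mid a_1o)=0$. Likewise $f(c_1\mid b_1o')=0$. Hence $f(a_1oo')\geq3$ and $f(oo')=2$. Put $A=\{o,o'\}$, $B=\{a_1,c_1\}$, $C=\{a_2,c_2\}$ and $D=\{a_3,c_3\}$. Each set on the left of \eqref{Eq:ZY} has rank at most $3$. The sets $A,B,C$ have rank $2$ and $CD$ has rank $4$. The sets $ABC$ and $ABD$ also have rank $4$, as each spans five elements of the array. So \eqref{Eq:ZY} gives $33\geq34$, a contradiction.
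\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Four}]
Add a coloop to the matroid of Lemma \ref{Lem:TTT}, obtaining an Ingleton matroid of rank $5$ on ten elements. By (a), its rank function satisfies $\sum_T\alpha_Tm(T)<0$ for some valid balanced inequality. Take $G$ from Lemma \ref{Lem:Embed} with $\varepsilon$ small enough. Every optimal $h$ then violates one of the finitely many inequalities $\sum_T\alpha_Th(X_T\mid X_0)\geq0$. Entropy functions satisfy all of these, as one sees by conditioning on the values on $X_0$ and averaging. Adding them to the linear program therefore gives $\gn(G)<\Sh(G)$.

Now consider the optimal point $\rho_0^*$, with $\rho_0$ as in \eqref{Eq:Rho0}. It is obtained from $m$ and free matroids by duals, truncations, direct sums, and deleting or repeating elements. The first two operations preserve \eqref{Eq:Ing} by (c) and Lemma \ref{Lem:Trunc}, and the others clearly do. So $\rho_0^*$ is Ingleton, and (d) completes the proof.
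\end{proof}

\section{Open Problems}\label{Sec:Open}

The averaging in Lemma \ref{Lem:Rotate} needs many blocks, so our method says nothing about small graphs.

\begin{problem}
Is there a short proof that $\gn(R^-)<\Sh(R^-)$ for the ten-vertex graph of \cite{BCDRV}?
\end{problem}

Theorem \ref{Thm:Four} relies on the special role of Ingleton's inequality for four variables.

\begin{problem}
For every $n$, is there an undirected graph whose guessing number is smaller than the bound given by all valid information inequalities in $n$ variables?
\end{problem}

\end{document}
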